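\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\BB}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[The sharp $L^p$ trace inequality on manifolds]
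{The Sharp $L^p$ Sobolev Trace Inequality on Compact Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact manifold with boundary, of dimension $n\ge3$, and let $1<p<n$. We prove that the critical trace inequality holds on $M$ with exactly the half-space constant and an $L^p$ remainder. For $p=2$ this is a theorem of Li and Zhu; for $p\ne2$ it was known with an arbitrarily small loss in the constant. The Li--Zhu form of the inequality holds on all manifolds if and only if $p\le2$ or $p>\frac{n+1}2$. For the other exponents it forces the mean curvature of $\p M$ to be nonpositive, and this condition is sufficient when $p\le3$ or $p>\frac{n+2}3$. If the mean curvature is positive somewhere, we find the exact powers at which the inequality holds. The proof rests on the nonlinear spectral gap for trace bubbles due to Ma, Zhang and Zhou.
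\end{abstract}
\maketitle

\section{Introduction}

A critical Sobolev inequality on a compact manifold cannot have a better leading constant than its flat model, since test functions may concentrate at a point. The best constant problem asks whether the flat constant itself is admissible once a lower order term is added. We solve this problem for the $L^p$ trace inequality. Our tool is the nondegeneracy of the trace bubbles, which Ma, Zhang and Zhou \cite{MZZ} established in order to prove stability on the half-space.

\subsection{The closed model and history of the best constant problem}

Let $K$ be the best constant in $\|u\|_{np/(n-p)}\le K\|\nabla u\|_p$ on $\R^n$. Aubin \cite{Au} conjectured that every closed manifold admits a constant $B$ with
\[
 \|u\|_{np/(n-p)}^\theta\le K^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta,
 \qquad \theta=\min\Big\{p,\frac p{p-1}\Big\}.
\]
Hebey and Vaugon \cite{HV} proved this for $p=2$. The general case is due to Druet \cite{D2} and to Aubin and Li \cite{AL}. Druet \cite{D1} also showed that the power $\theta=p$ fails for $2<p<\sqrt n$ if the scalar curvature is positive somewhere. Extremal functions were studied by Djadli and Druet \cite{DD}. See \cite{DH} for an account of this theory.

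\subsection{The trace problem and previous results}

Throughout, $n\ge3$, $1<p<n$, and
\[
 q:=\frac{(n-1)p}{n-p},\qquad \ka:=\frac{n-p}{p-1}.
\]
Let $S$ be the largest constant such that $S\|f\|_{L^q(\p\Rp)}\le\|\nabla f\|_{L^p(\Rp)}$. It was computed in \cite{E1,Be} for $p=2$ and in \cite{Na} for all $p$. The extremals were classified in \cite{MN}.

Let $(M,g)$ be a smooth, compact, connected $n$-manifold with nonempty boundary. We write $\pi$ for the second fundamental form of $\p M$ and $H=\tr\pi$, with the sign for which $H>0$ on a Euclidean ball. The norm $\|\cdot\|_q$ is always taken on the boundary. We treat two lower order terms at once:
\[
 X=L^p(\p M),\quad\sigma:=p-1,\qquad\text{or}\qquad X=L^p(M),\quad\sigma:=p.
\]
For $0<\theta\le p$, we say that $(\mathrm I_\theta)$ holds if there is a constant $B$ such that
\[
 S^\theta\|u\|_q^\theta\le\|\nabla u\|_{L^p(M)}^\theta+B\|u\|_X^\theta
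 \qquad\forall u\in W^{1,p}(M).\tag{$\mathrm I_\theta$}
\]
The statement becomes stronger as $\theta$ increases, and $S$ can never be replaced by a larger number.

Li and Zhu \cite{LZ} proved $(\mathrm I_2)$ for $p=2$ and $X=L^2(\p M)$. Jin and Xiong \cite{JX} obtained weighted versions, also for $p=2$. For general $p$, Biezuner \cite{Bi} proved $(\mathrm I_p)$ with $S-\e$ in place of $S$ and with $B$ depending on $\e$. In the other direction, Fern\'andez Bonder and Saintier \cite{FS} and Nazarov and Reznikov \cite{NR} used positive mean curvature to lower the trace quotient strictly below $S$. To our knowledge, for $p\ne2$ it has been open whether $(\mathrm I_\theta)$ holds on every manifold, even for $\theta=1$.

For $i=1,2$, set
\begin{equation}\label{eq:Theta}
 \Theta_i:=
 \begin{cases}
  (0,p]&\text{if }\ka<i\text{ or }\sigma\le i,\\
  (0,p)&\text{if }\ka=i<\sigma,\\[1mm]
  \Big(0,\dfrac{ip}{\min\{\sigma,\ \sigma+i-i\sigma/\ka\}}\Big]&\text{if }\ka>i\text{ and }\sigma>i.
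 \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\theta\le p$.
\begin{enumerate}
\item[(a)] If $\theta\in\Theta_1$, then $(\mathrm I_\theta)$ holds on every $M$. If $\theta\notin\Theta_1$ and $H>0$ at some point, then $(\mathrm I_\theta)$ fails.
\item[(b)] If $H\le0$ on $\p M$, then $(\mathrm I_\theta)$ holds for every $\theta\in\Theta_2$.
\item[(c)] If $H<0$ on $\p M$, then $(\mathrm I_\theta)$ holds for every $\theta\in(0,p]$.
\end{enumerate}
\end{theorem}

The set $\Theta_1$ always contains $1$. For $X=L^p(\p M)$ it contains $\min\{p,\frac p{p-1}\}$, so the trace analogue of Aubin's conjecture is true. For this $X$ and $2<p<\frac{n+1}2$,
\[
 \max\Theta_1=\frac p{p-1}\quad\text{if }n\ge p^2-p+1,\qquad
 \max\Theta_1=\frac{p(n-p)}{p(n-p)-(p-1)^2}\quad\text{otherwise}.
\]
Part (a) gives the complete answer for every smooth bounded domain of $\R^n$. Taking $\theta=p$ in Theorem~\ref{thm:main}, we obtain the following extension of \cite{LZ}.

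\begin{corollary}\label{cor:LZ}
Consider the existence of a constant $B$ such that, on $W^{1,p}(M)$,
\begin{equation}\label{eq:LZ}
 S^p\Big(\int_{\p M}|u|^q\Big)^{p/q}\le\int_M|\nabla u|^p+B\int_{\p M}|u|^p.
\end{equation}
If $p\le2$ or $p>\frac{n+1}2$, it exists for every $M$. If $2<p\le\frac{n+1}2$, the condition $H\le0$ is necessary and $H<0$ is sufficient. If in addition $p\le3$ or $p>\frac{n+2}3$, which is automatic for $n\le7$, then $H\le0$ is necessary and sufficient.
\end{corollary}

When $\max H=0$ and $\theta\notin\Theta_2$, a second invariant enters.

\begin{theorem}\label{thm:second}
Let $2<p<\frac{n+2}3$. There is $\gamma=\gamma(n,p)\in\R$ with the following property. Suppose that $H\le0$, and put $Z:=\{H=0\}$ and $\cK:=\Scal_g+\gamma|\pi|^2$. If $\cK<0$ on $Z$, then $(\mathrm I_p)$ holds. If $\cK>0$ at some point of $Z$, then $(\mathrm I_\theta)$ holds exactly for $\theta\in\Theta_2$.
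\end{theorem}

The number $\gamma$ is defined in \eqref{eq:gamma} through the linearized Steklov problem. For a totally geodesic boundary, $\cK$ is the scalar curvature of $M$. Our last result concerns extremal functions.

\begin{theorem}\label{thm:ext}
\begin{enumerate}
\item[(a)] With its smallest admissible $B$, inequality \eqref{eq:LZ} has a nonzero extremal in each of the following cases: \textup{(i)} $p<2$; \textup{(ii)} $H\le0$, $p<3$ and $n>p^2-p+1$; \textup{(iii)} $H<0$ and $p\le\frac{n+1}2$.
\item[(b)] For a smooth bounded domain $\Omega\subset\R^n$ and $R>0$, let
\[
 T(R):=\inf\Big\{\int_{R\Omega}(|\nabla u|^p+|u|^p):\ \|u\|_{L^q(\p(R\Omega))}=1\Big\}.
\]
If $p\le\frac{n+1}2$, then $T(R)$ is attained for all $R$. If $p>\frac{n+1}2$, there is $R_*\in(0,\infty)$ such that $T(R)$ is attained for $R<R_*$, while for $R>R_*$ it equals $S^p$ and is not attained.
\end{enumerate}
\end{theorem}

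The existence statements in (b) go back to \cite{FS,NR}. The contribution here is nonexistence on all large dilates of an arbitrary smooth domain.

\begin{remark}
We do not treat $n=2$, since \cite{MZZ} assumes $n\ge3$. For $n\ge3$, the validity of $(\mathrm I_\theta)$ is left undecided only when $\max H=0$, $\theta\notin\Theta_2$, and either $p=\frac{n+2}3$ or $\max_Z\cK=0$.
\end{remark}

\subsection{Main difficulties and new ideas}

The proofs in \cite{LZ,D2,AL} study the blow-up of solutions of Euler--Lagrange equations. We use no equation on $M$. A sequence violating $(\mathrm I_\theta)$ is close to a bubble $v$ of small scale $\la$, and we bound its energy from below by means of the coercivity of the flat deficit. For $p=2$ such arguments are familiar from the Brezis--Nirenberg problem; see for instance \cite{FKK}.

\medskip
\noindent\textbf{The first difficulty: the metric error.}
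Write the function as $v+h$. The metric perturbs the energy by terms involving $h$, and these must be absorbed at a cost of order $\la^2$. The stability estimate $\|\nabla h\|_p^{\max\{2,p\}}$ is too weak for this when $p\ne2$. We use the stronger fact behind it in \cite{MZZ}: the spectral gap makes the deficit control
\[
 \G=\int(|\nabla v|+|\nabla h|)^{p-2}|\nabla h|^2 .
\]
This type of estimate originates with Figalli and Zhang \cite{FZ}, after Bianchi and Egnell \cite{BE}. It reduces the absorption to the Cauchy--Schwarz inequality.

\medskip
\noindent\textbf{The second difficulty: the lower order term.}
For large $p$, the norm $\|v\|_X$ comes from the tail of $v$, and a competitor need not have this tail. We show that removing the tail at radius $\rho$ forces $\G\ge c(\la/\rho)^\ka$. Balancing this cost against the gain from curvature produces the sets $\Theta_i$. We also need a localization whose error is small compared with $\G$. It is obtained from convexity and a logarithmic cutoff.

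\subsection{Outline of the proof}

Section~\ref{sec:flat} fixes notation and states what we use from \cite{MZZ}. Section~\ref{sec:loc} localizes concentrating sequences. Section~\ref{sec:energy} proves the energy and tail estimates. Theorems~\ref{thm:main}, \ref{thm:second} and \ref{thm:ext} are proved in Sections~\ref{sec:main}, \ref{sec:second} and \ref{sec:ext}.

\section{Basic setting and stability on the half-space}\label{sec:flat}

\subsection{The bubbles}

Write $x=(y,t)\in\Rp=\R^{n-1}\times(0,\infty)$ and $N:=n+\ka=p(\ka+1)=\ka q$. The positive extremals on $\Rp$ are the positive multiples of
\[
 U_{\la,\xi}:=\la^{\ka/p}\varrho^{-\ka},\qquad\varrho:=|(y-\xi,t+\la)|,\qquad\la>0,\ \xi\in\R^{n-1}.
\]
Put $U_\la:=U_{\la,0}$, $U:=U_1$ and $J:=\|U\|_q^q$. Then
\[
 |\nabla U_{\la,\xi}|^p=\ka^p\la^\ka\varrho^{-N},\qquad U_{\la,\xi}^q=\la^{\ka+1}\varrho^{-N},\qquad
 \int_{\Rp}|\nabla U|^p=\ka^{p-1}J=S^pJ^{p/q}.
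\]
For a symmetric form $A$ on $\R^{n-1}$ and $V=(V',V_n)\in\R^n$, define
\[
 P_A(V):=p|V|^{p-2}A(V',V')-(\tr A)|V|^p.
\]
An integration by parts gives $\int(y-\xi)_a(y-\xi)_b\varrho^{-N-2}dy=N^{-1}\delta_{ab}\int\varrho^{-N}dy$. Hence, for every $t>0$,
\begin{equation}\label{eq:slice}
 \int_{\R^{n-1}}P_A(\nabla U_{\la,\xi})\,dy
 =-\frac{\ka\tr A}{\ka+1}\int_{\R^{n-1}}|\nabla U_{\la,\xi}|^pdy
 =-\frac{\ka^{p+1}J}{\ka+1}\,\frac{\la^\ka\tr A}{(t+\la)^{\ka+1}}.
\end{equation}
For small $\la$ and $i=1,2$, set
\[
 m_i(\la):=\begin{cases}\la^i,&\ka>i,\\ \la^i\log(1/\la),&\ka=i,\\ \la^\ka,&\ka<i.\end{cases}
\]
Thus $\la^\ka\le m_2\le m_1$, and $m_2=o(m_1)$ if $\ka\ge1$. If $|\xi|\le C\la$, then $\varrho\asymp\la+|x|$, and so
\begin{equation}\label{eq:tails}
 \int_{|x|>r}|\nabla U_{\la,\xi}|^p\le C\Big(\frac\la r\Big)^\ka,\qquad
 \int_{|x|<1}|x|^2|\nabla U_{\la,\xi}|^p\le Cm_2(\la).
\end{equation}

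\subsection{The spectral gap and its nonlinear form}

Let $\cH$ be the completion of $C_c^\infty(\overline{\Rp})$ in the norm $(\int|\nabla U|^{p-2}|\nabla\phi|^2)^{1/2}$. Let $p\cA$ be the Hessian of $V\mapsto|V|^p$ at $\nabla U(x)$, and define
\[
 \cQ(\phi):=\int_{\Rp}\cA\nabla\phi\cdot\nabla\phi-(q-1)\ka^{p-1}\int_{\p\Rp}U^{q-2}\phi^2.
\]
For $v=aU_{\la,\xi}$, we write $h\perp v$ if $\int_{\p\Rp}v^{q-2}hw=0$ for each of the functions $w=v,\p_\la v,\p_{\xi_1}v,\dots,\p_{\xi_{n-1}}v$. Set $\cH_\perp:=\{\phi\in\cH:\phi\perp U\}$.

\begin{theorem}[{\cite[Theorem 2.4 and Corollary 2.6]{MZZ}}]\label{thm:gap}
The trace map $\cH\to L^2(\p\Rp;U^{q-2})$ is compact, and $\cQ(\phi)\ge c\|\phi\|_\cH^2$ on $\cH_\perp$.
\end{theorem}

Put $G(V,W):=(|V|+|W|)^{p-2}|W|^2$. Comparing $|W|$ with $|V|$, or with $\tau|V|$, shows that
\begin{equation}\label{eq:G}
 (|V|+|W|)^p\le2^p|V|^p+4G(V,W),\qquad |W|^p\le\tau^p|V|^p+C_\tau G(V,W)
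\end{equation}
for every $\tau>0$. On $\dot W^{1,p}(\Rp)$, let $\D_0(f):=\|\nabla f\|_p^p-S^p\|f\|_q^p$.

\begin{theorem}[{\cite[Sections 4 and 5]{MZZ}}]\label{thm:MZZ}
There is $c_0=c_0(n,p)>0$ with the following property. Let $0\le f_k\in\dot W^{1,p}(\Rp)$ satisfy $\|f_k\|_q\to1$ and $\|\nabla f_k\|_p\to S$. Then for large $k$ one can write $f_k=v_k+h_k$, where $v_k=a_kU_{\la_k,\xi_k}$, $a_k\to J^{-1/q}$, $h_k\perp v_k$, $\|\nabla h_k\|_p\to0$, and
\begin{equation}\label{eq:MZZ}
 \D_0(f_k)\ge c_0\int_{\Rp}G(\nabla v_k,\nabla h_k).
\end{equation}
\end{theorem}

This is established in the course of proving \cite[Theorem 1.1]{MZZ}, so we indicate where. By homogeneity one may assume $\|f_k\|_q=1$. The decomposition is Theorem 5.1 and Proposition 5.3 there. By Lemma 4.1 there, the remainder denoted $\mathcal G_v[h]$ is comparable to the integral in \eqref{eq:MZZ}. Case 1 of that proof gives $\D_0\ge c\,\mathcal G_v[h]$ for $q\le2$. For $q>2$, Cases 2 and 3 give
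\[
 \D_0\ge c\,\mathcal G_v[h]-C\|\nabla h\|_p^q,\qquad \mathcal G_v[h]\ge c\|\nabla h\|_p^{\max\{2,p\}}.
\]
Since then $q>\max\{2,p\}$, the negative term is absorbed.

\section{Concentration and localization}\label{sec:loc}

\subsection{Boundary charts}

Let $\BB_r:=\{|x|<r,\ t\ge0\}$. There is $R_0\in(0,1)$ such that every $z\in\p M$ is the center of a chart $\Psi_z:\BB_{R_0}\to M$ in which $\p M=\{t=0\}$ and
\begin{equation}\label{eq:chart}
 g=dt^2+g_{ab}\,dy^ady^b,\qquad g_{ab}=\delta_{ab}-2t\pi_{ab}(z)+O(|x|^2),\qquad\det g_{ab}(y,0)=1.
\end{equation}
To obtain it, take Fermi coordinates over normal coordinates $\tilde y$ on $\p M$. Then replace $\tilde y_1$ by $y_1=\int_0^{\tilde y_1}\sqrt{\det\tilde g(s,\tilde y_2,\dots,\tilde y_{n-1})}\,ds$, where $\tilde g$ is the boundary metric. This changes the coordinates by a smooth term of order $|\tilde y|^3$. All bounds are uniform in $z$, and we may assume that the charts distort distances by at most a factor $2$.

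In these charts the $L^q$ norm on the boundary is the Euclidean one. The energy density is $|\nabla f|^p+\Phi(x,\nabla f)$, where
\[
 \Phi(x,V):=(g^{ij}V_iV_j)^{p/2}\sqrt{\det g}-|V|^p.
\]
By \eqref{eq:chart},
\begin{equation}\label{eq:Phi}
 \Phi(x,V)=tP_{\pi(z)}(V)+O(|x|^2|V|^p),\qquad|\nabla_V\Phi(x,V)|\le C|x||V|^{p-1}.
\end{equation}
From the second bound and \eqref{eq:G} we get
\begin{align*}
 |\Phi(x,V+W)-\Phi(x,V)|&\le C|x|(|V|+|W|)^{p/2}G(V,W)^{1/2}\\
 &\le\frac{c_0}8G(V,W)+C|x|^2\big(|V|^p+G(V,W)\big).
\end{align*}
We fix $r_0<R_0/10$, depending only on $(M,g)$ and $p$, so small that
\begin{equation}\label{eq:absorb}
 |\Phi(x,V+W)-\Phi(x,V)|\le\frac{c_0}4G(V,W)+C|x|^2|V|^p\qquad\text{for }x\in\BB_{5r_0}.
\end{equation}

\subsection{Concentrating sequences}

For $u\in W^{1,p}(M)$, put $\D(u):=\|\nabla u\|_p^p-S^p\|u\|_q^p$. Since $1-s^\theta\asymp1-s^p$ on $[0,1]$, inequality $(\mathrm I_\theta)$ is equivalent to the existence of $B'$ with
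\begin{equation}\label{eq:reform}
 \D(u)\ge-B'\|u\|_X^\theta\qquad\text{whenever }\|u\|_q=1.
\end{equation}
Replacing $u$ by $|u|$, it suffices to consider $u\ge0$.

We use the concentration--compactness lemma of Lions \cite{Li} in the following form; see also \cite{Bi}. Suppose that $u_k\ge0$, $\|u_k\|_q=1$ and $u_k\rightharpoonup u$ in $W^{1,p}(M)$. Along a subsequence there are at most countably many $x_j\in\p M$ and $s_j>0$ such that, as measures,
\begin{equation}\label{eq:Lions}
 u_k^q|_{\p M}\rightharpoonup u^q|_{\p M}+\sum_js_j\delta_{x_j},\qquad
 |\nabla u_k|^p\rightharpoonup\mu\ge|\nabla u|^p+S^p\sum_js_j^{p/q}\delta_{x_j}.
\end{equation}

We call $(u_k)$ \emph{concentrating} if $u_k\ge0$, $\|u_k\|_q=1$, $\D(u_k)\le0$ and $\|u_k\|_X\to0$. Such a sequence is bounded in $W^{1,p}(M)$, and its weak limits have zero trace. Thus $\sum s_j=1$ and $\mu(M)\le S^p$ in \eqref{eq:Lions}. Since $p<q$, there is a single atom $x_0$ and $\nabla u=0$, so that $u=0$. We always pass to a subsequence for which
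\begin{equation}\label{eq:conc}
 u_k\to0\text{ in }L^p(M),\qquad u_k^q|_{\p M}\rightharpoonup\delta_{x_0},\qquad|\nabla u_k|^p\rightharpoonup S^p\delta_{x_0}.
\end{equation}
Let $d:=|\Psi_{x_0}^{-1}|$ on the chart at $x_0$, and $d:=R_0$ elsewhere.

\begin{lemma}[Localization]\label{lem:loc}
Let $(u_k)$ be concentrating and let $0<\e<1$. There are $\delta\in(0,r_0/2)$ and a Lipschitz function $0\le\eta\le1$, equal to $1$ on $\{d\le\delta\}$ and to $0$ on $\{d\ge r_0\}$, such that $f_k:=\eta u_k$ satisfies, for large $k$,
\[
 \D(u_k)\ge\D(f_k)-\e\int_{\{d>\delta\}}|\nabla f_k|^p-\e\|u_k\|_X^p.
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Put
\[
 L:=\log(r_0/\delta),\qquad\zeta:=\min\{1,L^{-1}\log_+(d/\delta)\},\qquad\eta:=1-\zeta^p,
\]
and
\[
 T:=\int_{\{d>\delta\}}|\nabla u|^p+\|u\|_X^p,\qquad Y:=\int_M\zeta^p|\nabla u|^p,\qquad E:=\int_Mu^p|\nabla\zeta|^p.
\]
The constants below do not depend on $\delta$. The Poincar\'e inequality on the connected Lipschitz domain $\{d>r_0/2\}$ gives $\int_{\{d>r_0/2\}}u^p\le CT$. If $w(r_0)=0$, an integration by parts gives
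\begin{equation}\label{eq:Hardy}
 \int_\delta^{r_0}|w|^pr^{n-p-1}dr\le\Big(\frac p{n-p}\Big)^p\int_\delta^{r_0}|w'|^pr^{n-1}dr.
\end{equation}
Apply this along rays to the product of $u$ with a fixed cutoff that equals $1$ on $\{d\le r_0/2\}$. We obtain $\int_{\{d>\delta\}}d^{-p}u^p\le CT$. Consequently
\begin{equation}\label{eq:E}
 E\le CL^{-p}T,\qquad\|\zeta u\|_q^p\le C\|\zeta u\|_{W^{1,p}(M)}^p\le CT.
\end{equation}

Where $\zeta>0$, the vector $\nabla f=\eta\nabla u+\zeta^p(-pu\nabla\zeta/\zeta)$ is a convex combination. Hence $|\nabla f|^p\le\eta|\nabla u|^p+p^pu^p|\nabla\zeta|^p$ a.e.\ on $M$, and so
\[
 \|\nabla u\|_p^p\ge\|\nabla f\|_p^p+Y-p^pE.
\]
On the boundary, $\|f\|_q\le1$, H\"older's inequality, \eqref{eq:conc} and \eqref{eq:E} give
\[
 1-\|f\|_q^p\le\int_{\p M}(1-\eta^q)u^q\le q\int_{\p M}\zeta^pu^q
 \le q\|\zeta u\|_q^p\Big(\int_{\p M\cap\{d>\delta\}}u^q\Big)^{1-\frac pq}=o(1)T.
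\]
Therefore
\begin{equation}\label{eq:loc1}
 \D(u)\ge\D(f)+Y-(CL^{-p}+o(1))T.
\end{equation}
Finally, $\nabla u=\nabla f+\zeta^p\nabla u+p\zeta^{p-1}u\nabla\zeta$, so that
\[
 T\le C\Big(\int_{\{d>\delta\}}|\nabla f|^p+Y+E\Big)+\|u\|_X^p.
\]
For large $L$, \eqref{eq:E} lets us absorb $E$ into the left side. Insert the resulting bound in \eqref{eq:loc1}, and take first $L$ and then $k$ large.
\end{proof}

\section{Energy estimates near the trace-bubble manifold}\label{sec:energy}

We start with the energy of a bubble. Its leading term is the mean curvature term known from \cite{FS,NR}.

\begin{lemma}\label{lem:bubble}
In the chart at $z$, for $\la\le\rho\le5r_0$ and $|\xi|\le C\la$,
\[
 \int_{\BB_\rho}\Phi(x,\nabla U_{\la,\xi})
 =-\frac{\ka^{p+1}J}{\ka+1}H(z)\int_0^\rho\frac{\la^\ka t\,dt}{(t+\la)^{\ka+1}}
 +O\Big(\rho\Big(\frac\la\rho\Big)^\ka+m_2(\la)\Big).
\]
\end{lemma}

\begin{proof}
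By \eqref{eq:Phi} and \eqref{eq:tails}, we may replace $\Phi$ by $tP_{\pi(z)}$, and then $\BB_\rho$ by the slab $\{0<t<\rho\}$, within the stated error. Now use \eqref{eq:slice}.
\end{proof}

\begin{proposition}[Energy estimate]\label{prop:energy}
There is $\e_0=\e_0(M,g,p)>0$ with the following property. Let $(u_k)$ concentrate at $x_0$, let $0<\e\le\e_0$, and let $f_k$ be as in Lemma~\ref{lem:loc}. There are boundary points $z_k\to x_0$ such that, in the chart $\Psi_{z_k}$ and for large $k$, we have $f_k=v_k+h_k$ as in Theorem~\ref{thm:MZZ}, with $\la_k\to0$ and $|\xi_k|\le C\la_k$. Moreover, with $\G_k:=\int_{\Rp}G(\nabla v_k,\nabla h_k)$,
\begin{align}
 \D(u_k)+\e\|u_k\|_X^p&\ge\D(f_k)-C\e\G_k-C_\e\la_k^\ka,\label{eq:en1}\\
 \D(u_k)+\e\|u_k\|_X^p&\ge\frac{c_0}2\G_k-b_kH(z_k)m_1(\la_k)-Cm_2(\la_k)-C_\e\la_k^\ka.\label{eq:en2}
\end{align}
Here $C^{-1}\le b_k\le C$, and $C$ is independent of $k$ and $\e$.
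\end{proposition}

\begin{proof}
\textbf{Step 1: the center.}
By \eqref{eq:conc}, $f_k^q|_{\p M}\rightharpoonup\delta_{x_0}$ and $|\nabla f_k|^p\rightharpoonup S^p\delta_{x_0}$. Among the closed geodesic balls of $\p M$ that carry at least half of $\int_{\p M}f_k^q$, choose one of least radius $\ell_k$, and let $z_k$ be its center. Then $\ell_k\to0$ and $z_k\to x_0$.

In the chart $\Psi_{z_k}$, the function $f_k$ is supported in $\BB_{5r_0}$, and we extend it by zero. Its energy concentrates at the origin and $|\Phi(x,V)|\le C|x||V|^p$. Hence its Euclidean energy tends to $S^p$, and Theorem~\ref{thm:MZZ} applies.

Since $\|h_k\|_q\to0$, we have $f_k^q-v_k^q\to0$ in $L^1(\R^{n-1})$. In particular $v_k^q\rightharpoonup\delta_0$, so $\la_k\to0$ and $\xi_k\to0$. Choose $R=R(n,p)$ so that $\{|y-\xi_k|\le R\la_k\}$ carries three quarters of the mass of $v_k^q$. For large $k$, this ball carries more than half of the mass of $f_k^q$. It follows that $\ell_k\le2R\la_k$, and that this ball meets the geodesic ball chosen above. Thus $|\xi_k|\le5R\la_k$.

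\smallskip
\noindent\textbf{Step 2: the localization error.}
For large $k$, the part of $\operatorname{supp}f_k$ where $d>\delta$ lies in $\{|x|>\delta/5\}$. By \eqref{eq:G} and \eqref{eq:tails},
\[
 \int_{\{d>\delta\}}|\nabla f_k|^p\le C\int_{|x|>\delta/5}(|\nabla v_k|+|\nabla h_k|)^p\le C(\la_k/\delta)^\ka+C\G_k.
\]
Together with Lemma~\ref{lem:loc}, this proves \eqref{eq:en1}.

\smallskip
\noindent\textbf{Step 3: the metric error.}
By \eqref{eq:MZZ}, \eqref{eq:absorb} and \eqref{eq:tails},
\[
 \D(f_k)=\D_0(f_k)+\int_{\BB_{5r_0}}\Phi(x,\nabla f_k)
 \ge\frac{3c_0}4\G_k+\int_{\BB_{5r_0}}\Phi(x,\nabla v_k)-Cm_2(\la_k).
\]
Apply Lemma~\ref{lem:bubble} with $\rho=5r_0$. The integral in $t$ is then comparable to $m_1(\la_k)$. If $C\e_0\le c_0/4$, then \eqref{eq:en1} yields \eqref{eq:en2}.
\end{proof}

\begin{lemma}[Persistence of the tail]\label{lem:tail}
In the setting of Proposition~\ref{prop:energy}, there is $c_1>0$ such that, for large $k$ and every $\rho\ge\la_k$,
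\[
 \G_k\le c_1\Big(\frac{\la_k}\rho\Big)^\ka\quad\Longrightarrow\quad
 \|u_k\|_X^p\ge c_1\int_{\la_k}^\rho r^{\sigma-1}\Big(\frac{\la_k}r\Big)^\ka dr.
\]
\end{lemma}

\begin{proof}
We drop $k$. For $\la\le r\le\rho$, let $\|\cdot\|_{(r)}$ be the $L^p$ norm on $\{r<|x|<2r\}$, taken in $\p\Rp$ or in $\Rp$ according to the choice of $X$. Since $\ka p=n-p+\ka$, we have
\[
 \|v\|_{(r)}^p\ge c\,r^\sigma(\la/r)^\ka.
\]
Inequality \eqref{eq:Hardy} on $(r,\infty)$ and density give $\int_{|x|>r}|x|^{-p}|h|^p\le C\int_{|x|>r}|\nabla h|^p$. In the boundary case, combine this with the rescaled $L^p$ trace inequality on a half-annulus. In both cases, using \eqref{eq:G} and \eqref{eq:tails},
\[
 \|h\|_{(r)}^p\le Cr^\sigma\int_{|x|>r}|\nabla h|^p\le Cr^\sigma\big(\tau^p(\la/r)^\ka+C_\tau\G\big).
\]
Choose $\tau$ small and then $c_1$ small. Under the hypothesis on $\G$, we get $\|h\|_{(r)}\le\frac12\|v\|_{(r)}$, and hence $\|f\|_{(r)}^p\ge c\,r^\sigma(\la/r)^\ka$. Sum over $r=2^j\la\le\rho$, $j\ge0$, use $0\le f\le u$, and decrease $c_1$ if necessary.
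\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $i=1,2$, define $\rho_i=\rho_i(\la)$ by $(\la/\rho_i)^\ka=m_i(\la)$. Thus $\rho_i$ equals $1$, $(\log\frac1\la)^{-1/\ka}$ or $\la^{1-i/\ka}$ according as $\ka<i$, $\ka=i$ or $\ka>i$. In all cases $\log(\rho_i/\la)\asymp\log\frac1\la$. For each fixed $K>0$, as $\la\to0$,
\begin{equation}\label{eq:omega}
 \int_\la^{K\rho_i}r^{\sigma-1}\Big(\frac\la r\Big)^\ka dr\asymp\omega_i(\la):=
 \begin{cases}\la^\sigma,&\sigma<\ka,\\ \la^\sigma\log(1/\la),&\sigma=\ka,\\ m_i\rho_i^\sigma,&\sigma>\ka.\end{cases}
\end{equation}

\begin{lemma}\label{lem:arith}
Let $0<\theta\le p$. As $\la\to0$, the ratio $m_i/\omega_i^{\theta/p}$ is bounded if $\theta\in\Theta_i$, and tends to infinity otherwise.
\end{lemma}

\begin{proof}
If $\ka<i$, then $\omega_i\ge\la^\ka=m_i$. If $\sigma\le i\le\ka$, then either $\sigma<\ka$ and $\omega_i=\la^\sigma\ge m_i$ for small $\la$, or $\sigma=i=\ka$ and $\omega_i=m_i$. If $\ka=i<\sigma$, then $\omega_i=m_i(\log\frac1\la)^{-\sigma/\ka}$, so the ratio is bounded exactly when $\theta<p$. If $\ka>i$ and $\sigma>i$, then $m_i=\la^i$ and $\omega_i=\la^{\min\{\sigma,\sigma+i-i\sigma/\ka\}}$, with an extra factor $\log\frac1\la$ when $\sigma=\ka$. These cases match \eqref{eq:Theta}.
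\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Validity in (a) and (b).}
Let $i=1$ in case (a) and $i=2$ in case (b). Suppose that $\theta\in\Theta_i$ and that $(\mathrm I_\theta)$ fails. By \eqref{eq:reform}, there are $u_k\ge0$ with
\begin{equation}\label{eq:fail}
 \|u_k\|_q=1,\qquad\D(u_k)<-k\|u_k\|_X^\theta.
\end{equation}
Since $\D(u_k)\ge-S^p$, this sequence is concentrating. Apply \eqref{eq:en2} with $\e=\e_0$. In case (b) the term containing $H$ is nonnegative. As $\theta\le p$, in both cases we find, for large $k$,
\begin{equation}\label{eq:key}
 \frac{c_0}2\G_k+\frac k2\|u_k\|_X^\theta\le Cm_i(\la_k).
\end{equation}
In particular $\G_k\le C(\la_k/\rho_i(\la_k))^\ka$. So Lemma~\ref{lem:tail} applies with $\rho=K\rho_i(\la_k)$ for a small fixed $K$. By \eqref{eq:omega}, it gives $\|u_k\|_X^p\ge c\,\omega_i(\la_k)$. Now \eqref{eq:key} implies $k\le Cm_i(\la_k)/\omega_i(\la_k)^{\theta/p}$, which contradicts Lemma~\ref{lem:arith}.

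\smallskip
\noindent\textbf{Validity in (c).}
If $\ka<1$, this is contained in (a). If $\ka\ge1$, then $\la^\ka\le m_2=o(m_1)$. Since $\max H<0$, the right side of \eqref{eq:en2} is positive for large $k$. This contradicts \eqref{eq:fail}.

\smallskip
\noindent\textbf{Failure in (a).}
Let $H(z)>0$ and $\theta\notin\Theta_1$. Then $\ka\ge1$. Fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $\BB_1$ and support in $\BB_2$. In the chart at $z$, set
\[
 w_\la:=\chi(x/\rho)U_\la,\qquad\rho:=K\rho_1(\la).
\]
For fixed $K$, we have $\rho\to0$ and $\rho/\la\to\infty$. On $\{\rho<|x|<2\rho\}$ we have $|\nabla w_\la|\le C|\nabla U_\la|$. Also $J\ge\|w_\la\|_q^q\ge J-C(\la/\rho)^{\ka+1}$. Hence
\begin{equation}\label{eq:test}
 \D(w_\la)\le\int_{\BB_\rho}\Phi(x,\nabla U_\la)+C(\la/\rho)^\ka,
\end{equation}
with $C$ independent of $K$. Next,
\[
 \frac1{m_1(\la)}\int_0^\rho\frac{\la^\ka t\,dt}{(t+\la)^{\ka+1}}\longrightarrow
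 \begin{cases}1/(\ka(\ka-1)),&\ka>1,\\1,&\ka=1.\end{cases}
\]
By Lemma~\ref{lem:bubble}, $\D(w_\la)\le(-cH(z)+CK^{-\ka}+o(1))m_1(\la)$, with $c$ and $C$ independent of $K$. Fix $K$ so large that $\D(w_\la)\le-c'm_1(\la)$ for small $\la$. By \eqref{eq:omega}, $\|w_\la\|_X^p\le C_K\omega_1(\la)$. Since $\|w_\la\|_q^q\to J$, Lemma~\ref{lem:arith} shows that \eqref{eq:reform} fails.
\end{proof}

Corollary~\ref{cor:LZ} follows by taking $\sigma=p-1$ and $\theta=p$. Indeed, $\ka<1$ means $p>\frac{n+1}2$, and $\ka<2$ means $p>\frac{n+2}3$.

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}

Here $p>2$ and $\ka>2$. Thus $q>2$, $m_2=\la^2$, and $\int_{\Rp}|x|^2|\nabla U|^p<\infty$. For $p=2$, expansions of the following type, with a linear correction of the bubble, appear in the boundary Yamabe problem \cite{E2,Ma}.

\subsection{The second order term}

In the chart at $z$,
\[
 g_{ab}=\delta_{ab}-2t\pi_{ab}-2ty^c\p_c\pi_{ab}+\mathsf k_{ab}(y)+t^2(\pi^2-\mathcal R)_{ab}+O(|x|^3).
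\]
The coefficients are evaluated at $z$. Here $\mathcal R$ is the curvature operator in the normal direction $\nu$, so that $\tr\mathcal R=\Ric(\nu,\nu)$, and $\tr\p_c\pi=\p_cH$. The matrix $\mathsf k$ is quadratic in $y$. It is trace free by \eqref{eq:chart}, and therefore $\Scal_{\p M}(z)=\p_a\p_b\mathsf k_{ab}$. It follows that
\[
 \Phi=tP_\pi+ty^cP_{\p_c\pi}-\tfrac12P_{\mathsf k(y)}+\tfrac12t^2P_{\mathcal R}+t^2\widetilde P_\pi+O(|x|^3|V|^p),
\]
where $\widetilde P_\pi(V)$ is a universal expression, quadratic in $\pi$, $p$-homogeneous in $V$, and $O(n-1)$-equivariant.

We evaluate at $V=\nabla U_{\la,\xi}$, with $|\xi|\le C\la$, and integrate over $\BB_{5r_0}$. The cubic error contributes $o(\la^2)$. The other integrals may be extended to $\Rp$ at a cost $O(\la^\ka)$. Put
\[
 \beta_1:=\frac{\ka^pJ}{\ka^2-1},\qquad\beta_2:=\frac{\ka^pJ}{2(\ka^2-1)(\ka-2)}.
\]
Write $y=\xi+(y-\xi)$ and discard the terms that are odd in $y-\xi$. By \eqref{eq:slice}, the first two terms give $-\beta_1\la(H+\xi\cdot\nabla H)$, and the fourth gives $-2\beta_2\la^2\Ric(\nu,\nu)$.

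In the third term, $\mathsf k(\xi)$ contributes nothing because it is trace free. Two integrations by parts give, for $\xi=0$ and $\la=1$,
\[
 \int_{\Rp}\mathsf k_{ab}(y)y_ay_b\,\varrho^{-N-2}=\frac{\p_a\p_b\mathsf k_{ab}}{N(N-2)}\int_{\Rp}\varrho^{2-N},
 \qquad\int_{\Rp}\varrho^{2-N}=\frac{(N-2)J}{(\ka-1)(\ka-2)}.
\]
So the third term gives $-\beta_2\la^2\Scal_{\p M}$. The fifth gives $\la^2$ times an $O(n-1)$-invariant quadratic form in $\pi$, that is, a combination of $|\pi|^2$ and $H^2$.

By the Gauss equation, $\Scal_g=\Scal_{\p M}+2\Ric(\nu,\nu)+|\pi|^2-H^2$. Hence there are constants $\alpha,\alpha'$, depending only on $n$ and $p$, such that, uniformly in $z$,
\begin{equation}\label{eq:second}
 \int_{\BB_{5r_0}}\Phi(x,\nabla U_{\la,\xi})
 =-\beta_1\la(H+\xi\cdot\nabla H)-\la^2\big(\beta_2\Scal_g+\alpha|\pi|^2+\alpha'H^2\big)+o(\la^2).
\end{equation}

The linear functional
\[
 \Lambda_\pi(\phi):=\int_{\Rp}t\,(\nabla_VP_\pi)(\nabla U)\cdot\nabla\phi
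\]
is bounded on $\cH$, because $\int t^2|\nabla U|^p<\infty$. By Theorem~\ref{thm:gap}, $\frac p2\cQ+\Lambda_\pi$ attains its minimum on $\cH_\perp$. The minimum is an $O(n-1)$-invariant quadratic form in $\pi$. We may therefore define $e_0=e_0(n,p)\ge0$ and $\gamma$ by
\begin{equation}\label{eq:gamma}
 \min_{\cH_\perp}\Big(\frac p2\cQ+\Lambda_\pi\Big)=-e_0|\pi|^2\quad\text{when }\tr\pi=0,
 \qquad\gamma:=\frac{\alpha+e_0}{\beta_2}.
\end{equation}

\subsection{The case $\cK<0$ on $Z$}

Suppose that $(\mathrm I_p)$ fails, and take $u_k$ as in \eqref{eq:fail} with $\theta=p$. Apply Proposition~\ref{prop:energy} with a small $\e$. The left sides of \eqref{eq:en1} and \eqref{eq:en2} are negative, and $\la_k^\ka=o(\la_k^2)$. Since $H\le0$, for large $k$ we get
\begin{equation}\label{eq:apriori}
 \G_k+|H(z_k)|\la_k\le C\la_k^2,\qquad\D(f_k)\le C\e\la_k^2,
\end{equation}
with $C$ independent of $\e$. Thus $x_0\in Z$. It is a maximum point of $H$, so $\nabla H(x_0)=0$.

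Divide $f_k$ by $a_k$, and translate and dilate so that $v_k$ becomes $U$. Write $\la=\la_k$. Then $f_k$ becomes $U+\la\phi_k$, and the energy density becomes
\[
 F_k(x,V):=|V|^p+(\mathbf 1_{\BB_{5r_0}}\Phi)\big((\xi_k,0)+\la x,V\big),
\]
which is convex in $V$. For $p>2$, $G(V,W)$ dominates both $|V|^{p-2}|W|^2$ and $|W|^p$, and $\dot W^{1,p}(\Rp)\subset\cH$ by H\"older's inequality. By \eqref{eq:apriori}, $\phi_k$ is bounded in $\cH_\perp$ and $\|\la\phi_k\|_q^q=O(\la^{2q/p})=o(\la^2)$. Along a subsequence, $\phi_k\rightharpoonup\phi\in\cH_\perp$.

Fix $\psi\in C_c^\infty(\overline{\Rp})$. Bound $F_k(x,\cdot)$ from below by its tangent plane at $\nabla U+\la\nabla\psi$. On $\operatorname{supp}\psi$, where $|\nabla U|$ is bounded below, expand in $\la$. This gives
\begin{align*}
 \int F_k(x,\nabla U+\la\nabla\phi_k)\ge{}&\int F_k(x,\nabla U)+\la\int\nabla_VF_k(x,\nabla U)\cdot\nabla\phi_k\\
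 &+p\la^2\int\cA\nabla\psi\cdot\nabla\big(\phi-\tfrac12\psi\big)+o(\la^2).
\end{align*}
By the Euler--Lagrange equation of $U$, the Euclidean part of the second integral on the right equals $p\ka^{p-1}\int_{\p\Rp}U^{q-1}\phi_k=0$. Moreover,
\[
 \la^{-1}\big(\nabla_VF_k(x,\nabla U)-p|\nabla U|^{p-2}\nabla U\big)\longrightarrow t\,(\nabla_VP_\pi)(\nabla U),\qquad\pi=\pi(x_0).
\]
This convergence is pointwise and dominated by $C(1+|x|)|\nabla U|^{p-1}$, so it holds in $L^2(\Rp;|\nabla U|^{2-p})$. The second term on the right is therefore $\la^2\Lambda_\pi(\phi)+o(\la^2)$.

On the boundary, use $|1+s|^q\le1+qs+(\frac{q(q-1)}2+\tau)s^2+C_\tau|s|^q$ with $\tau>0$ arbitrary. Together with the compactness in Theorem~\ref{thm:gap}, this gives
\[
 S^p\|U+\la\phi_k\|_q^p\le\ka^{p-1}J+\frac p2(q-1)\ka^{p-1}\la^2\int_{\p\Rp}U^{q-2}\phi^2+o(\la^2).
\]
Combine these estimates with \eqref{eq:second}, recalling that $H(z_k)\le0$ and $\nabla H(z_k)\to0$. Then let $\psi\to\phi$ in $\cH$. We obtain
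\[
 \liminf_{k\to\infty}\frac{\D(f_k)}{a_k^p\la_k^2}
 \ge-\beta_2\Scal_g(x_0)-\alpha|\pi|^2+\frac p2\cQ(\phi)+\Lambda_\pi(\phi)\ge-\beta_2\cK(x_0)>0.
\]
For small $\e$ this contradicts \eqref{eq:apriori}. Hence $(\mathrm I_p)$ holds.

\subsection{The case $\cK(z)>0$ for some $z\in Z$}

By Theorem~\ref{thm:main}(b), it remains to show that $(\mathrm I_\theta)$ fails for $\theta\notin\Theta_2$. Let $\phi\in C_c^\infty(\overline{\Rp})$, and in the chart at $z$ set
\[
 w_\la:=\chi(x/\rho)\,\la^{-\frac{n-p}p}(U+\la\phi)(x/\la),\qquad\rho:=K\rho_2(\la).
\]
For small $\la$, the cutoff equals $1$ on the support of the correction. We argue as for \eqref{eq:test}, and apply Taylor's formula on that support. Replacing $\BB_\rho$ by $\BB_{5r_0}$ in \eqref{eq:test} costs $O(\rho(\la/\rho)^\ka)=o(\la^2)$. So \eqref{eq:second} gives
\begin{align*}
 \limsup_{\la\to0}\frac{\D(w_\la)}{\la^2}\le{}&-\beta_2\Scal_g(z)-\alpha|\pi|^2+\frac p2\cQ(\phi)+\Lambda_\pi(\phi)\\
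 &+C\Big(\int_{\p\Rp}U^{q-1}\phi\Big)^2+CK^{-\ka},
\end{align*}
with $C$ independent of $\phi$ and $K$. As $\phi$ approaches the minimizer in \eqref{eq:gamma} and $K\to\infty$, the right side tends to $-\beta_2\cK(z)<0$. Fix $\phi$ and $K$ for which it is negative. Then $\D(w_\la)\le-c\la^2$, $\|w_\la\|_q^q\to J$ and $\|w_\la\|_X^p\le C\omega_2(\la)$. By Lemma~\ref{lem:arith}, \eqref{eq:reform} fails. This proves Theorem~\ref{thm:second}.\qed

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

For $B>0$, let $T_B:=\inf\{\|\nabla u\|_p^p+B\|u\|_X^p:\|u\|_q=1\}$. Then $0<T_B\le S^p$. The upper bound follows by testing with $\chi(x/r_0)U_\la$ and letting $\la\to0$. Let $u_k\ge0$ be a minimizing sequence with weak limit $u$. By \eqref{eq:Lions},
\[
 T_B\ge\|\nabla u\|_p^p+B\|u\|_X^p+S^p\sum s_j^{p/q}\ge T_B\Big(\|u\|_q^p+\sum s_j^{p/q}\Big),
 \qquad\|u\|_q^q+\sum s_j=1.
\]
Since $p<q$, this leaves two possibilities:
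\begin{equation}\label{eq:alt}
 u\text{ attains }T_B,\qquad\text{or}\qquad u=0\text{ and }T_B=S^p.
\end{equation}
When $(\mathrm I_p)$ holds, let $B_0$ be its smallest constant. Testing with $u=1$ shows that $B_0>0$.

\smallskip
\noindent\textbf{Proof of (a).}
Here $X=L^p(\p M)$, and \eqref{eq:LZ} holds by Corollary~\ref{cor:LZ}. Choose $B_k\uparrow B_0$ and $u_k\ge0$ with $\|u_k\|_q=1$ and $\D(u_k)<-B_k\|u_k\|_X^p$. This is a minimizing sequence for $T_{B_0}=S^p$. If there is no extremal, then \eqref{eq:alt} shows that a subsequence is concentrating.

Apply Proposition~\ref{prop:energy} with $\e<B_0$. By \eqref{eq:en2}, $\G_k\to0$. So Lemma~\ref{lem:tail} with $\rho=2\la_k$ gives $\|u_k\|_X^p\ge c\la_k^{p-1}$.

In case (i), $p-1<1<\ka$, so $m_1=o(\la^{p-1})$. In case (ii), $p-1<\min\{2,\ka\}$, so $m_2=o(\la^{p-1})$. In case (iii), the right side of \eqref{eq:en2} is eventually positive. In each case \eqref{eq:en2} yields $\D(u_k)\ge-(\e+o(1))\|u_k\|_X^p$, a contradiction.

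\smallskip
\noindent\textbf{Proof of (b).}
Take $M=\overline\Omega$ and $X=L^p(\Omega)$. By scaling, $T(R)=T_B$ with $B=R^p$. The mean curvature of $\p\Omega$ is positive somewhere, and $\sigma=p>1$. By Theorem~\ref{thm:main}(a), $(\mathrm I_p)$ holds if and only if $p>\frac{n+1}2$.

If it fails, then $T_B<S^p$ for all $B$, and $T_B$ is attained by \eqref{eq:alt}. If it holds, put $R_*:=B_0^{1/p}$. For $B<B_0$ we again have $T_B<S^p$, and $T_B$ is attained. For $B>B_0$ and $\|u\|_q=1$,
\[
 \|\nabla u\|_p^p+B\|u\|_X^p\ge S^p+(B-B_0)\|u\|_X^p>S^p.
\]
Hence $T_B=S^p$, and it is not attained.\qed

\end{document}
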